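\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry,amssymb,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{setup}[thm]{Setup}

\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\K}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cC}{\mathcal C}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\W}{\mathcal W}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\Gr}{\operatorname{Gr}}

\title[Kov\'acs' conjecture beyond ample bundles]{Exterior Powers of Tangent Bundles and Kov\'acs' Conjecture beyond Ample Bundles}
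\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\E$ be a vector bundle of rank $r\ge4$ on a projective manifold $X$, and assume that $\wedge^2\E$ is ample. We prove that if $\wedge^p\E$ is a subsheaf of $\wedge^pT_X$ for some $1\le p<r$, then $X$ is a projective space or a smooth hyperquadric of dimension $r$. The bundle $\E$ itself is not assumed to be ample or nef. The range of $p$ and $r$ is optimal.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Mori's theorem \cite{Mo} that only projective spaces have ample tangent bundle has been extended in two directions. In the first, one asks for an ample subsheaf. Wahl \cite{Wa} treated line bundles in $T_X$, and Andreatta and Wi\'sniewski \cite{AW} treated vector bundles of any rank. Araujo, Druel and Kov\'acs \cite{ADK} and Druel and Paris \cite{DP} passed to exterior and tensor powers of $T_X$. Kov\'acs conjectured that an inclusion $0\ne\wedge^p\E\subset\wedge^pT_X$, with $\E$ an ample vector bundle, forces $X$ to be a projective space or the hyperquadric $Q_p$. Ross \cite{Ro} proved this for Picard number one. Liu \cite[Theorem B]{Liu} proved it when $p=2$ and $\rk\wedge^2\E\ge\dim X\ge3$. Ghosh \cite{Gh} then deduced the whole conjecture from \cite{DP}, and Ghosh and Kov\'acs \cite{GK} extended it to Schur functors of an ample bundle.

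In the second direction, one keeps the whole tangent bundle and weakens ampleness. Cho and Sato \cite{CS} showed that a manifold of dimension $n\ge3$ with ample $\wedge^2T_X$ is $\PP^n$ or $Q_n$; see \cite{LOY} for the strictly nef version. This is not a case of Kov\'acs' conjecture, because $T_{Q_n}$ is not ample.

Our main result combines the two directions.

\begin{mainthm}\label{A}
Let $X$ be a projective manifold of dimension $n$, and let $\E$ be a vector bundle of rank $r\ge4$ on $X$ such that $\wedge^2\E$ is ample. If $\wedge^p\E$ is a subsheaf of $\wedge^pT_X$ for some $1\le p<r$, then either $X\simeq\PP^n$, or $r=n$ and $X\simeq Q_n$.
\end{mainthm}

The inclusion is not required to come from a map $\E\to T_X$. For every other pair $(p,r)$ with $1\le p\le r$ and $r\ge2$, there is a counterexample. The statement also fails if $\wedge^2\E$ is replaced by $\wedge^3\E$. See Section \ref{sec:split}.

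For $p=1$, Theorem \ref{A} extends the characterization of Cho and Sato to locally free subsheaves of $T_X$ of rank at least four. For $p=2$, it removes all positivity assumptions on $\E$ from \cite[Theorem B]{Liu}, and it replaces the rank condition by one that does not depend on the dimension.

\begin{mainthm}\label{B}
Let $X$ be a projective manifold of dimension $n$, and let $\F\subset\wedge^2T_X$ be an ample locally free subsheaf of rank greater than three. Assume that $\F\simeq\wedge^2\E$ for some vector bundle $\E$. Then either $X\simeq\PP^n$, or $\rk\F=\binom n2$ and $X\simeq Q_n$.
\end{mainthm}

In rank three, the Grassmannian $\Gr(2,5)$ and infinitely many threefolds that are not Fano also occur. We do not classify the examples of rank three, nor the ample subsheaves that are not exterior squares.

Let us describe the proof. When $\E$ is ample, it has degree at least $r$ on every rational curve, and taking determinants reduces the problem to \cite{DP}. Under our hypothesis, $\E$ can split as $\OO(1)^{\oplus r-1}\oplus\OO$ on minimal rational curves. The determinant is then insufficient: a cubic hypersurface of dimension $r$ carries such a bundle with $\det\E\simeq\det T_X$.

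As in \cite{AW,ADK,DP}, we study the rational quotient of $X$ by a minimal covering family, and Picard number one is a separate case. There we lift the curves to $\PP(\E^*)$, a device used for uniform bundles in \cite{AW,Wi}. The main new point is that the loci connected by the lifted curves cannot have large intersections (Proposition \ref{ineq}). This bounds the slopes of subsheaves of $T_X$. The few borderline cases are excluded by projective geometry and by a theorem of Hwang and Mok on $G$-structures. It follows that the fibers of the rational quotient are hyperquadrics or projective spaces. In the last two sections, we restrict to curves in the base and show that the base is a point.

\section{Preliminaries}

All varieties are defined over $\mathbb C$, and $\PP(\cdot)$ parametrizes quotients of rank one.

\subsection{Slopes and positivity}

Let $\beta$ be a movable curve class on a projective manifold. The \emph{slopes} of a torsion-free sheaf $\cG$ are those of the quotients of its Harder--Narasimhan filtration with respect to $\beta$, repeated according to rank. We use the following facts without further mention; see \cite{GKP}, in particular Theorem 4.2 there. The slopes of $\wedge^p\cG$, modulo torsion, are the sums of $p$ slopes of $\cG$ with distinct indices. The $i$-th largest slope of a subsheaf is at most the $i$-th largest slope of $\cG$.

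\begin{lemma}[cf.\ \cite{LN}]\label{wedge}
If $\wedge^2\E$ is nef, respectively ample, then so is $\wedge^j\E$ for $2\le j\le\rk\E$.
\end{lemma}

\begin{proof}
On a smooth curve, $\wedge^j\E$ is nef exactly when the $j$ smallest slopes of $\E$ have nonnegative sum. This gives the nef case. For the ample case, twist $\E$ by a small negative rational multiple of an ample divisor.
\end{proof}

\begin{thm}[{\cite[Theorem 3.1]{ADK}, \cite[Theorem 5.1]{AD}}]\label{notample}
Let $X\to B$ be a fibration from a normal projective variety onto a smooth curve. Let $\Delta$ be an effective $\mathbb Q$-divisor such that $K_X+\Delta$ is $\mathbb Q$-Cartier and $(X,\Delta)$ is log canonical over the generic point of $B$. Then $-(K_{X/B}+\Delta)$ is not ample.
\end{thm}

\subsection{Minimal rational curves}\label{sec:curves}

Let $X$ be a projective manifold of dimension $n$. A map $f:\PP^1\to X$ is \emph{standard} if
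\[
f^*T_X\simeq\OO(2)\oplus\OO(1)^{\oplus d}\oplus\OO^{\oplus n-d-1}
\]
for some $d\ge0$. For a vector bundle $\mathcal V$, let $(f^*\mathcal V)^+$ be the sum of the summands of positive degree. A vector in the fiber of $\mathcal V$ at $f(0)$ has \emph{weight $\ge j$ along $f$} if it lies in the sum of the summands of $f^*\mathcal V$ of degree $\ge j$. Morphisms of vector bundles preserve this property.

Let $\K$ be an unsplit covering family of rational curves on $X$. Its general member $f$ is standard, which defines $d$, and it avoids any given subset of codimension two \cite[IV.2.9, II.3.7]{Ko}. Unless another class is specified, degrees and slopes are taken with respect to the class $\alpha$ of $\K$. We put
\[
\delta(\cG)=\rk\cG-\deg\cG .
\]
A curve contained in a set connected by chains of members of $\K$ is numerically proportional to $\alpha$ \cite[IV.3.13.3]{Ko}.

\begin{thm}[{\cite[Lemma 2.2, Theorem 2.6, Proposition 2.7]{ADK}}]\label{quotient}
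The rational quotient of $X$ by $\K$ is represented by a proper equidimensional morphism $\pi:X^\circ\to Y^\circ$ with integral fibers, where $Y^\circ$ is smooth and $X\setminus X^\circ$ has codimension at least two. If some nonzero subsheaf of $T_X$ is ample on a general member of $\K$, then $\pi$ can be taken to be a $\PP^{d+1}$-bundle in which the members of $\K$ are the lines.
\end{thm}

We write $F$ for a general fiber of $\pi$, $m$ for its dimension, and $\cT\subset T_X$ for the foliation defined by $\pi$. Since $f^*(T_X/\cT)$ is trivial, $f^*\cT$ contains $(f^*T_X)^+$. Hence $m\ge d+1$, and $\pi$ is a $\PP^m$-bundle if equality holds.

Let $x\in X$ be general, and put $V=T_xX$. The members of $\K$ with a marked point mapping to $x$ form a smooth projective scheme $M$ of pure dimension $d$. The tangent map $\tau:M\to\PP(V^*)$ is a finite morphism \cite{Ke}. Its image $\cC$ is the variety of minimal rational tangents. If $v$ is tangent to a general $f\in M$, then the tangent space $T_v$ at $v$ of the cone over $\cC$ is the fiber of $(f^*T_X)^+$. The Frobenius bracket of the distribution spanned by these cones vanishes on $v\wedge T_v$. For the last two facts, see \cite{HM98,Hw}.

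The next lemma isolates an argument from \cite[Section 6]{ADK} and \cite[Proposition 14]{DP}.

\begin{lemma}\label{defect}
Assume that $m\ge d+2$. Then $\delta(\cG)\ge1$ for every nonzero saturated subsheaf $\cG\subset T_X$, unless $m=d+2$ and $\cG=\cT$.
\end{lemma}

\begin{proof}
Suppose that $\delta(\cG)\le0$. By Theorem \ref{quotient}, the subbundle $f^*\cG\subset f^*T_X$ is not ample, so it contains the summand $\OO(2)$. The fiber of $\cG$ at $x$ therefore contains the cone over $\cC$ and its tangent spaces. It follows that $f^*\cG\simeq(f^*T_X)^+\oplus\OO$ and that $f^*(T_X/\cG)$ is trivial.

Let $\mathcal Q$ be the image of $\cT\to T_X/\cG$. Along $f$, it is both a quotient and a subsheaf of a trivial bundle, so $\deg\mathcal Q=0$. Thus $\det\mathcal Q$ is numerically trivial, hence trivial, on the rationally connected manifold $F$. As $F$ has no nonzero holomorphic forms of positive degree, $\mathcal Q=0$. So $\cT\subset\cG$, and $\rk\cG=d+2$ gives equality.
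\end{proof}

\begin{lemma}\label{twoform}
Assume that $\cC$ is irreducible, and let $U\subset V$ be the span of its cone. Let $0\ne\omega\in\wedge^2U^*$ satisfy $\omega(v,T_v)=0$ for general $v$. Then $T_v$ is isotropic for $\omega$, and $\omega$ has rank at least four.
\end{lemma}

\begin{proof}
The one-form $\omega(v,dv)$ vanishes on the cone, and so does its differential, which is a nonzero multiple of $\omega$. If $\omega=l_1\wedge l_2$, then $l_1/l_2$ is constant on $\cC$, contrary to the definition of $U$.
\end{proof}

\begin{lemma}[cf.\ \cite{HM98}]\label{rho1}
Assume that $\rho(X)=1$.

\noindent\textup{(1)} The only foliation tangent to the general member of $\K$ is $T_X$.

\noindent\textup{(2)} If $\cC$ is irreducible and $n\ge d+3$, then $\cC$ has codimension at least two in its linear span.
\end{lemma}

\begin{proof}
The normal sheaf of a foliation as in (1) is flat along $f$, so its determinant is trivial. A proper such foliation would give a nonzero holomorphic form on the Fano manifold $X$.

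If (2) fails, then $T_v$ has codimension at most one in $U$. By Lemma \ref{twoform}, the spaces $v\wedge T_v$ span $\wedge^2U$. The spaces $U$ then define a foliation of rank at most $d+2$, contradicting (1).
\end{proof}

\subsection{Hyperquadrics and Hermitian symmetric spaces}

\begin{thm}[\cite{DH}]\label{DH}
A Fano manifold of dimension $n$ on which every rational curve has anticanonical degree at least $n$ is isomorphic to $\PP^n$ or $Q_n$.
\end{thm}

\begin{thm}[\cite{HM97}]\label{HM}
Let $G\subsetneq\operatorname{GL}(V)$ be a connected reductive subgroup acting irreducibly on $V$. A uniruled projective manifold with a holomorphic $G$-structure is an irreducible Hermitian symmetric space of compact type and of rank at least two.
\end{thm}

\begin{lemma}\label{equal}
Assume that $\rho(X)=1$ and that $T_X$ is stable. Let $\W\subset\wedge^pT_X$ be a reflexive subsheaf with $0<\rk\W<\binom np$ and $\mu(\W)=p\,\mu(T_X)$. Then $X$ is an irreducible Hermitian symmetric space of index $d+2$, and $\W$ is a homogeneous direct summand. In particular:

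\noindent\textup{(1)} If $d=n-2$, then $X\simeq Q_n$, $n=2p$ and $\rk\W=\binom{n-1}{p}$.

\noindent\textup{(2)} If $(n,d)=(6,3)$ and $2\le p\le4$, then $\rk\W\ge4$.

\noindent\textup{(3)} If $(n,d)=(8,4)$ and $2\le p\le3$, then $\rk\W\ge10$.
\end{lemma}

\begin{proof}
The bundle $T_X$ has a Hermite--Einstein metric \cite{UY}. Its holonomy group is connected since $X$ is simply connected, and irreducible since $T_X$ is stable. The sheaf $\W$ is saturated for degree reasons, and it is a parallel direct summand \cite[V.8]{Kob}. Let $G\subsetneq\operatorname{GL}(V)$ be the identity component of the stabilizer of its fiber at $x$. This group contains the holonomy, so it is irreducible and hence reductive. By parallel transport and simple connectedness, $\W$ defines a holomorphic $G$-structure, and Theorem \ref{HM} applies.

By Borel's fixed point theorem, the proper family $\K$ contains a Schubert line. Hence the index is $d+2$. The irreducible homogeneous summands of $\wedge^pT_X$ are stable \cite{Um}, so $\W$ is isomorphic to a sum of some of them.

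On $Q_n$, the bundle $\wedge^pT_X$ is irreducible unless $n=2p$, when it has two summands of equal rank. In (2), $X\simeq\Gr(2,5)$, and the ranks of the summands are $6,9$ for $p=2,4$ and $4,16$ for $p=3$. In (3), $X\simeq\Gr(2,6)$, and the ranks are $10,18$ for $p=2$ and $16,40$ for $p=3$.
\end{proof}

\begin{lemma}\label{invariant}
Let $x\in Q_m$ and $0<j<m$. No nonzero element of $\wedge^jT_xQ_m$ has weight $\ge j$ along every line through $x$.
\end{lemma}

\begin{proof}
Two lines with nonorthogonal tangent vectors define opposite filtrations of $T_xQ_m$. Up to a shift by one, they come from a one-parameter subgroup of $\operatorname{SO}_m$ with weights $(1,0,\dots,0,-1)$. An element of weight $\ge j$ along both lines is fixed by this subgroup. These subgroups generate $\operatorname{SO}_m$, which has no invariants in $\wedge^j\mathbb C^m$.
\end{proof}

\section{Splitting types and lifted curves}\label{sec:split}

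We first give examples showing that the hypotheses of Theorems \ref{A} and \ref{B} are sharp.

\begin{example}
Let $g:Q_n\to\PP^n$ be a finite linear projection. Then
\[
\E=g^*\Omega_{\PP^n}(2)\subset\Omega_{Q_n}(2)\simeq T_{Q_n},
\]
and $\wedge^2\E$ is ample because $\Omega^2_{\PP^n}(3)$ is globally generated. Thus $T_{Q_n}$ is not the only bundle occurring on the hyperquadric.
\end{example}

\begin{example}
On a smooth cubic hypersurface $X$ of dimension $r\ge2$, the bundle $\E=\OO(1)^{\oplus r-1}\oplus\OO$ has ample $\wedge^2\E$, and $\wedge^r\E\simeq\wedge^rT_X$. So Theorem \ref{A} fails for $p=r$. The tangent bundle of a cubic surface shows that it fails for $(p,r)=(1,2)$. The tangent bundle of $\PP^2\times\PP^2$ shows that ampleness of $\wedge^3\E$ is not enough.
\end{example}

\begin{example}
Let $X=\PP_{\PP^1}(\OO^{\oplus2}\oplus\OO(e))$ with $e\ge1$, let $D=\PP(\OO^{\oplus2})\simeq\PP^1\times\PP^1$, and put $\E=T_X(-\log D)$. The bundle $\E|_D$ is the Atiyah extension of the normal bundle of $D$, which has degrees $1$ and $-e$ on the rulings. Hence $\E$ has splitting type $(1,1,0)$ on both rulings. The remaining torus-invariant curves are lines in fibers, with type $(1,1,0)$, and the section disjoint from $D$, with type $(2,e,e)$. By \cite[Theorem 2.1]{HMP}, $\wedge^2\E$ is ample. So Theorem \ref{A} fails for $r=3$ and $p=1,2$. For $e\ge2$, the threefold $X$ is not Fano.
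\end{example}

\begin{example}
Let $X=\Gr(2,k)$ with $k\ge5$, and let $\mathcal Q$ be the universal quotient bundle. Then $S^2\mathcal Q\otimes\OO(1)$ is an ample direct summand of $\wedge^2T_X$ of rank $\binom{k-1}2\ge\dim X$. Thus the condition $\F\simeq\wedge^2\E$ is needed even for Picard number one and large rank. For $k=5$, multiplication by a section of $\mathcal Q$ embeds the ample bundle $\mathcal Q(1)\simeq\wedge^2(\mathcal Q^*(1))$ of rank three in $\wedge^2T_X$.
\end{example}

\subsection{Splitting types}

An inclusion $\E\subset T_X$ induces an inclusion of second exterior powers. We may therefore work in the following setting for the rest of the paper.

\begin{setup}\label{setup}
The bundle $\E$ on the projective manifold $X$ has rank $r\ge4$, the bundle $\wedge^2\E$ is ample, and $\Theta:\wedge^p\E\to\wedge^pT_X$ is an injective map of sheaves with $2\le p<r$.
\end{setup}

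Comparing ranks gives $r\le n$. By Lemma \ref{wedge}, $\wedge^p\E$ and $\det\E$ are ample. Hence $\Omega_X$ is not generically nef, and $X$ is uniruled \cite[Corollary 8.6]{Mi}.

\begin{lemma}\label{types}
Let $f:\PP^1\to X$ be nonconstant.

\noindent\textup{(1)} The bundle $f^*\E$ has at least $r-1$ positive summands. Its degree is at least $r-1$, with equality only for $\OO(1)^{\oplus r-1}\oplus\OO$. All summands of $f^*\wedge^p\E$ have degree at least $p-1$.

\noindent\textup{(2)} If $f$ is standard and $f^*\Theta$ is injective, then
\[
f^*\E\simeq\OO(a)\oplus\OO(1)^{\oplus r-2}\oplus\OO(b),\qquad a\in\{1,2\},\quad b\in\{0,1\}.
\]

\noindent\textup{(3)} Every minimal covering family of rational curves on $X$ is unsplit.
\end{lemma}

\begin{proof}
Let $a_1\ge\dots\ge a_r$ be the splitting type. Then $a_{r-1}+a_r\ge1$, so $a_{r-1}\ge1$, and (1) follows. In (2) we also have $a_1+\dots+a_p\le p+1$. Since $2\le p\le r-1$, this gives $a_1\le2$ and $a_2=1$, and then $a_r\ge0$. Finally, (3) follows from $r+1<2(r-1)$.
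\end{proof}

We fix a minimal covering family $\K$ and use the notation of Subsection \ref{sec:curves}. Since $f^*\wedge^p\E$ has a summand of degree at least $p$, we have $p\le d+2$.

\subsection{Lifting to the projectivized bundle}\label{sec:lift}

In this subsection we assume that $\deg\E=r-1$. Then $f^*\E\simeq\OO(1)^{\oplus r-1}\oplus\OO$ for every member $f$ of $\K$. Let $E$ be the fiber of $\E$ at the general point $x$. Sending $f$ to the hyperplane of $E$ given by $(f^*\E)^+$ defines a morphism
\[
\phi:M\to\PP(E).
\]
The universal family over $\K$ is irreducible, so the images of all components of $M$ have the same dimension $s\le r-1$.

Let $q:Z=\PP(\E^*)\to X$ be the bundle of lines in $\E$, with tautological subbundle $\cL\subset q^*\E$. Each subbundle $\OO(1)\subset f^*\E$ defines a \emph{lift} $\tilde f:\PP^1\to Z$, with
\[
\tilde f^*\cL\simeq\OO(1),\qquad \tilde f^*T_{Z/X}\simeq\OO^{\oplus r-2}\oplus\OO(-1),\qquad \deg\tilde f^*T_Z=d+1 .
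\]
The lifts form an irreducible proper family. If a closed subset $S\subset Z$ is connected by chains of lifts, then
\begin{equation}\label{null}
(r-1)\,c_1(\cL)|_S\equiv q^*c_1(\E)|_S .
\end{equation}
In particular, $q|_S$ is finite.

The lifts through $[e]\in q^{-1}(x)$ are parametrized by the inverse image $M_e\subset M$ of the hyperplane of $\PP(E)$ defined by $e$. If $s\ge1$, the lifts thus form an unsplit covering family on $Z$, with $d$ replaced by $d-1$. In that case, let $R$ be a general fiber of its rational quotient and $\cR\subset T_Z$ the corresponding foliation. Degrees on $Z$ are computed on lifts.

For a foliation $\cG$ of rank $g$ on $X$, let $\widehat\cG\subset T_Z$ be its inverse image under $dq$, and put $g^+=\rk(f^*\cG)^+$ for general $f$.

\begin{prop}\label{ineq}
Let $\cG$ be a foliation on $X$.

\noindent\textup{(1)} If $s=0$ and $\phi$ is not constant, then $2g^+\le g$.

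\noindent\textup{(2)} If $s\ge1$ and $t=g-\rk(\cR\cap\widehat\cG)$, then $g\le rt$ and $g^+\le t+s$. In particular, taking $\cG=T_X$ gives $n\le r(n-\dim R)$.
\end{prop}

\begin{proof}
Let $\psi$ be a germ of submersion at $x$ defining $\cG$, and let $\Sigma$ be its fiber through $x$. Consider finite morphisms $\nu_i:(\Lambda_i,o_i)\to(X,x)$ from pointed projective varieties, for $1\le i\le l$. Suppose that each $\nu_i^*\E$ comes with some line subbundles numerically equivalent to $\frac1{r-1}\nu_i^*\det\E$, and that the fibers at the points $o_i$ of all these subbundles together span $E$. We claim that
\begin{equation}\label{codim}
g\le\sum_{i=1}^l\bigl(g-\dim_{o_i}\nu_i^{-1}(\Sigma)\bigr).
\end{equation}
Otherwise, since $\Sigma$ is smooth of dimension $g$, the fiber product of the $\Lambda_i$ over $X$ has positive dimension at $(o_1,\dots,o_l)$. Let $\Gamma$ be the normalization of a complete curve through this point. A direct sum of $r$ of the given line bundles injects into $\E|_\Gamma$. Hence $\frac r{r-1}\deg\E|_\Gamma\le\deg\E|_\Gamma$, which is absurd because $\det\E$ is ample.

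We apply \eqref{codim} to two kinds of varieties. The first kind, available when $s\ge1$, is the fiber $R$ through a general point $[e]\in q^{-1}(x)$, with the subbundle $\cL|_R$. The fibers of $\psi\circ q|_R$ have dimension at least $g-t$. So $R$ contributes at most $t$ to \eqref{codim}.

For the second kind, choose a component of $M$, and let $M'$ be a component of a general fiber of $\phi$ on it. Let $e_1,\dots,e_{r-1}$ be a basis of the hyperplane $\phi(M')$. Lifting the curves of $M'$ through the points $[e_i]$ maps the universal curve over $M'$ to the $(r-1)$-fold fiber product of $Z$ over $X$. Let $\Lambda$ be the image, pointed at $o=([e_1],\dots,[e_{r-1}])$. By \eqref{null}, it is finite over $X$ and carries $r-1$ line subbundles of the required class. By bend-and-break, $\dim\Lambda=d-s+1$.

All these curves pass through $x$. Hence the general tangent space of $\Lambda$ maps into a fiber of $(f^*T_X)^+$, and $\psi$ has rank at most $d+1-g^+$ on $\Lambda$. Its fiber through $o$ thus has dimension at least $g^+-s$. So $\Lambda$ contributes at most $g-g^++s$.

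For (1), take two varieties of the second kind with different hyperplanes. For (2), take $r$ varieties of the first kind, and then one variety of each kind.
\end{proof}

\begin{lemma}\label{linear}
Assume that $\phi(M)$ is a linear subspace of $\PP(E)$ and that $s\le r-2$. Then $\E$ has a saturated subsheaf $\E_0$ of rank $r-1-s$ and slope one.
\end{lemma}

\begin{proof}
The intersection $E_0$ of the hyperplanes in $\phi(M)$ has dimension $r-1-s$. As $x$ varies, it defines a saturated subsheaf $\E_0\subset\E$. If $s=0$, then $f^*\E_0=(f^*\E)^+$ for general $f$, and we are done.

Let $s\ge1$, let $f\in M$ be general, and let $\tilde f$ be a lift through $[e]\in q^{-1}(x)$. Since $H^1(\tilde f^*T_Z)=0$, the curve $\tilde f$ is free if and only if the evaluation map of the family of pointed lifts is smooth at $\tilde f$. This means that $\phi$ is transverse at $f$ to the hyperplane defined by $e$, that is, $e\notin E_0$. Freeness does not depend on the marked point. So the subbundles $\OO(1)\subset f^*\E$ passing through $E_0$ are contained in $f^*\E_0$, and $f^*\E_0\simeq\OO(1)^{\oplus r-1-s}$.
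\end{proof}

\section{The case of Picard number one}

\begin{thm}\label{picardone}
In Setup \ref{setup}, if $Y^\circ$ is a point, then $n\le d+2$.
\end{thm}

\begin{proof}
Here $\rho(X)=1$ and $m=n$. Suppose that $n\ge d+3$. By Lemma \ref{defect}, $\mu(\E)\le\mu^{\max}(T_X)<1$. Hence $\deg\E=r-1$, and Subsection \ref{sec:lift} applies.

If $r=n$, comparing degrees shows that $f^*\Theta$ is an isomorphism for general $f$. But $f^*\wedge^pT_X$ has two summands whose degrees differ by two, and $f^*\wedge^p\E$ does not. Therefore $n\ge r+1\ge5$.

Let $\cG\subset T_X$ be a nonzero saturated subsheaf of maximal slope, and of minimal rank $g$ among these. It is stable. It is a foliation because $2\mu(\cG)>\mu^{\max}(T_X/\cG)$. Put $\delta=\delta(\cG)\ge1$. Let $\varepsilon=1$ if $\cG=T_X$, and $\varepsilon=0$ otherwise. From $\mu(\cG)\ge\mu(\E)$ and Lemma \ref{rho1}(1) we get
\begin{equation}\label{basic}
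g\ge r\delta,\qquad g-\delta\le g^++\varepsilon .
\end{equation}
Thus $g^+\ge\frac34g-\varepsilon>\frac g2\ge2$, where we use $n\ge5$ if $\varepsilon=1$. In particular, $d\ge2$.

\smallskip
\noindent\emph{Step 1. We have $s\ge1$.}
If $s=0$, then $\phi$ is constant by Proposition \ref{ineq}(1). Lemma \ref{linear} gives $\E_0\subset\E$ of rank $r-1\ge p$ and slope one. This contradicts $\mu^{\max}(T_X)<1$.

\smallskip
Put $\cG'=\cR\cap\widehat\cG$ and $\mathcal N=T_Z/(\cR+\widehat\cG)$. We have $\rk\cG'=g-t$, $\deg\cR=\deg T_Z$ and $\deg\widehat\cG=\deg\cG-1$. Therefore
\begin{equation}\label{formula}
\delta=\delta(\cG')+t-1+\deg\mathcal N .
\end{equation}
On $R$, the sheaf $\mathcal N$ is a quotient of the trivial bundle $T_Z/\cR$, so $\deg\mathcal N\ge0$. Also $\cG'\ne0$, since otherwise \eqref{formula} gives $\deg\cG\le1$, whereas $\deg\cG\ge3$ by \eqref{basic}.

\smallskip
\noindent\emph{Step 2. We have $\delta(\cG')\le0$.}
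Suppose not. Then \eqref{basic}, \eqref{formula} and Proposition \ref{ineq}(2) give $g\le rt\le r\delta\le g$. Hence $t=\delta$, $g=r\delta$ and $\deg\mathcal N=0$.

The sheaf $\mathcal N|_R$ is now globally generated with numerically trivial determinant, so it is trivial modulo torsion. The saturation $\mathcal D$ of $\cR+\widehat\cG$ is thus the inverse image of a distribution on the base of the rational quotient of $Z$. In particular, $[\cR,\mathcal D]\subset\mathcal D$. As $\widehat\cG$ is a foliation, so is $\mathcal D$. Since $\mathcal D$ contains $T_{Z/X}$ and $\cR$, it comes from a foliation on $X$ tangent to $\K$. By Lemma \ref{rho1}(1), $\mathcal D=T_Z$, which means that $t=n-\dim R$.

Proposition \ref{ineq}(2) now gives $n\le rt=g$. So $\cG=T_X$ and $n=r\delta$, and $\delta\ge2$ because $n>r$. The inequality $g^+\le t+s$ yields
\[
(r-1)\delta-1\le\delta+r-1 .
\]
This forces $r=4$, $\delta=2$ and $(n,d)=(8,4)$. Then $\wedge^p\E$ has slope $p\,\mu(T_X)$ and rank at most six, contradicting Lemma \ref{equal}(3).

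\smallskip
\noindent\emph{Step 3. The image $\phi(M)$ is a line or a plane.}
Apply Lemma \ref{defect} to $\cG'\subset T_Z$. Either $\dim R=d$, or $\dim R=d+1$ and $\cG'=\cR$. In the second case $\cG$ is tangent to $\K$, so $\varepsilon=1$. We have $\delta(\cG')\ge-1$, and equality again forces $\cG$ to be tangent to $\K$. Hence \eqref{formula} gives
\begin{equation}\label{tbound}
t\le\delta+1+\varepsilon .
\end{equation}

By \eqref{null}, $\cL|_R$ is ample, and $-K_R\equiv(d+1)c_1(\cL|_R)$. By \cite{KO}, $R$ is $\PP^d$ or $Q_{d+1}$, and the lifts in $R$ are lines. For general $e$, the divisor $M_e$ is smooth of pure dimension $d-1$. It injects into the variety of lines of $R$ through $[e]$, which is $\PP^{d-1}$ or $Q_{d-1}$. As $d\ge2$, this variety is irreducible, so it is isomorphic to $M_e$. Since $M_e$ meets every component of $M$, the scheme $M$ is irreducible.

Put $H=\tau^*\OO(1)$, $h=\phi^*\OO(1)$ and $b_i=h^i\cdot H^{d-i}$. The fiber of $H$ is the cotangent line at the marked point, so $H$ restricts to the hyperplane class on $M_e$. Thus $b_1=1$ if $R\simeq\PP^d$, and $b_1=2$ if $R\simeq Q_{d+1}$. By Lemma \ref{rho1}(2), $b_0\ge\deg\cC\ge3$.

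If $s=1$, the irreducibility of $M_e$ shows that $\phi(M)$ is a line. If $s\ge2$, the Hodge inequalities $b_{i-1}b_{i+1}\le b_i^2$ give
\begin{equation}\label{numbers}
b_0\in\{3,4\},\qquad b_1=2,\qquad b_2=1,
\end{equation}
and $b_3=0$ if $d\ge3$. So $s=2$, and $\phi(M)$ is a plane.

\smallskip
Let $\E_0$ be given by Lemma \ref{linear}, and put $j=p-\rk\E_0\le s$. As in Step 1, $j\ge1$. The reflexive hull $\W$ of $\det\E_0\otimes\wedge^j(\E/\E_0)$ is a subsheaf of $\wedge^p\E$. It has rank $\binom{s+1}j\le3$ and slope $p-\frac j{s+1}$. The inequality $\mu(\W)\le p\,\mu(\cG)$ reads
\begin{equation}\label{star}
jg\ge(s+1)\,p\,\delta .
\end{equation}
By Lemma \ref{equal}(2), equality is impossible if $\varepsilon=1$ and $(n,d)=(6,3)$.

\smallskip
\noindent\emph{Step 4. The case $s=1$.}
Here $j=1$ and $p=r-1\ge3$. By \eqref{star}, \eqref{basic}, Proposition \ref{ineq}(2) and \eqref{tbound},
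\[
6\delta\le2p\delta\le g\le\delta+t+1+\varepsilon\le2\delta+2+2\varepsilon .
\]
Hence $\delta=\varepsilon=1$, $(n,d)=(6,3)$, and equality holds in \eqref{star}. This has just been excluded.

\smallskip
\noindent\emph{Step 5. The case $s=2$.}
By \eqref{numbers}, $R$ is a hyperquadric, so $\varepsilon=1$. The morphism $\phi$ maps $M_e\simeq Q_{d-1}$ onto a line, so $d\in\{2,3\}$. From $n\le\frac43(d+2)$ we get $n=d+3$ and $\delta=1$. Since $p=r-3+j$, the inequality \eqref{star} becomes $jd\ge3(r-3)$. Equality would force $d=3$ and is excluded. Therefore $r=4$, $j=2$ and $p=3$.

By Lemma \ref{rho1}(2), $\cC$ spans $\PP(V^*)$. Since $3\le\deg\cC\le b_0\le4$, the map $\tau:M\to\cC$ is birational. Let $0\ne\theta\in\Theta(\wedge^3E)$. It has weight $\ge2$ along every member of $M$. So for general $v$ in the cone over $\cC$,
\[
\theta\in v\wedge(\wedge^2V)+(\wedge^2T_v)\wedge V .
\]
Wedge product with $\theta$ defines a nonzero form $\omega\in\wedge^dV^*$. As $\dim T_v=d+1$, this form vanishes on $v\wedge(\wedge^{d-1}T_v)$.

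Suppose that $d=2$. By Lemma \ref{twoform}, $\omega$ has rank four on $V\simeq\mathbb C^5$, and the isotropic three-dimensional spaces $T_v$ contain its kernel. Hence $\cC$ is a cone. Its rulings lift to a moving family of curves of $H$-degree one through a fixed point of $M$. These curves have positive self-intersection, so the Hodge index theorem gives $b_0\le1$. This contradicts \eqref{numbers}.

Suppose that $d=3$. If $b_0=4$, then $(H-2h)\cdot H^2=(H-2h)^2\cdot H=0$. This implies $H\equiv2h$, contrary to $b_3=0$. So $\cC\subset\PP^5$ is a threefold of minimal degree. It is therefore normal, hence isomorphic to the smooth variety $M$, and so it is the Segre variety $\PP^1\times\PP^2$.

Write $V=\mathbb C^2\otimes\mathbb C^3$ accordingly, with standard basis $v_{ik}$. For $v=v_{11}$, the space $v\wedge(\wedge^2T_v)$ contains $v_{11}\wedge v_{12}\wedge v_{13}$ and $v_{11}\wedge v_{12}\wedge v_{21}$. These are highest weight vectors of the two irreducible summands of $\wedge^3V$ under $\operatorname{GL}_2\times\operatorname{GL}_3$. The spaces $v\wedge(\wedge^2T_v)$ thus span $\wedge^3V$, and $\omega=0$. This contradiction completes the proof.
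\end{proof}

\section{Hyperquadric fibrations}

This section treats the case $m=d+2$. We begin with the hyperquadric itself.

\begin{lemma}\label{fullrank}
In Setup \ref{setup}, if $X\simeq Q_n$, then $r=n$.
\end{lemma}

\begin{proof}
Suppose that $r<n$, so that $n\ge5$. The family $\K$ consists of lines, $d=n-2$ and $M\simeq Q_{n-2}$. As $T_X$ is stable of slope one, $\deg\E\le r$. By Lemma \ref{invariant}, no subspace of dimension $r-1$ in the fiber $E$ of $\E$ at $x$ lies in $(f^*\E)^+$ for all $f\in M$.

Assume first that $\deg\E=r-1$. Then $s\ge1$. If $\dim R=d$, then $R\simeq\PP^{n-2}$ is mapped onto a linear subspace of $Q_n$, which is impossible for $n\ge5$. So $\dim R\ge n-1$, and Proposition \ref{ineq}(2) gives $n\le r$.

Assume next that $\deg\E=r$. By Lemma \ref{equal}(1), $n$ is even, $r=n-1$, and $\wedge^p\E$ is a homogeneous subbundle of $\wedge^pT_X$. By Lemma \ref{types}(2) and the first paragraph, $\E$ has type $(2,1,\dots,1,0)$ on every line. The weights then define a filtration of $E\otimes\OO_M$. Its graded pieces are $\OO_M(-a)$, a bundle $E'$ of rank $n-3$, and $\OO_M(b)$, with $a,b\ge0$. The vanishing of $c_{n-2}(E')$ gives $\sum_{i=0}^{n-2}a^i(-b)^{n-2-i}=0$. Multiplying by $a+b$, we get $a^{n-1}+b^{n-1}=0$. So $b=0$, and the hyperplane given by $(f^*\E)^+$ is constant, a contradiction.
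\end{proof}

\begin{thm}\label{quadric}
In Setup \ref{setup}, if $m=d+2$, then $X\simeq Q_n$.
\end{thm}

\begin{proof}
By Lemma \ref{defect}, $\mu(\cT)=1$, and every other nonzero saturated subsheaf of $T_X$ has slope at most $1-\frac1n$. Hence $\deg\E\in\{r-1,r\}$. The fiber $F$ is Fano, since $-K_F$ is numerically a positive multiple of $\det\E|_F$.

If $\dim Y^\circ>0$, we choose a general complete intersection curve $B\subset X^\circ$ and put $X_B=X^\circ\times_{Y^\circ}B$. The map $X_B\to X$ is finite. The morphism $X_B\to B$ is flat, with integral Gorenstein fibers and smooth general fiber. Thus $X_B$ is normal, and $-K_{X_B/B}$ is the pullback of $c_1(\cT)$.

\smallskip
\noindent\emph{Case 1.} Assume that $\deg\E=r$.
Suppose that $\dim Y^\circ>0$, and put $D=\frac1mc_1(\cT)-\frac1rc_1(\E)$, so that $D\cdot\alpha=0$. For $k\gg0$, the sheaf $\cT$ is the maximal destabilizing subsheaf of $T_X$ with respect to $\beta=[B]+k\alpha$. Therefore $\mu_\beta(\E)\le\mu_\beta(\cT)$, that is, $D\cdot B\ge0$.

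On $X_B$, the divisor $D$ is $\mathbb Q$-linearly trivial on the generic fiber, and all fibers are integral. So $D$ is numerically $D\cdot B$ times a fiber. It follows that $-K_{X_B/B}$ is ample, contradicting Theorem \ref{notample}.

Hence $\rho(X)=1$, $n=d+2$, and $T_X$ is stable. If $r<n$, then $X\simeq Q_n$ by Lemma \ref{equal}(1). If $r=n$, then $\Theta$ is an isomorphism and $-K_X\equiv c_1(\E)$. On a rational curve $f$ of anticanonical degree less than $n$, the bundle $\E$ would have type $(1,\dots,1,0)$. The degrees of the summands of $f^*\wedge^pT_X$, and hence those of $f^*T_X$, would differ by at most one. One of the latter is at least two, so $\deg f^*T_X>n$, which is absurd. Theorem \ref{DH} gives $X\simeq Q_n$.

\smallskip
\noindent\emph{Case 2.} Assume that $\deg\E=r-1$.
Then $-K_F\equiv\frac m{r-1}c_1(\E|_F)$. By Lemma \ref{types}(1) and Theorem \ref{DH}, $F\simeq Q_m$. Suppose that $\dim Y^\circ>0$.

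The bundle $\wedge^pT_X|_F/\wedge^pT_F$ is filtered by copies of $\wedge^jT_F$ with $j\le p-1<m$. Every vector of $\wedge^p\E$ has weight $\ge p-1\ge1$ along all lines. By Lemma \ref{invariant}, there is no nonzero map $\wedge^p\E|_F\to\wedge^jT_F$ for such $j$. Thus $\wedge^p\E|_F\subset\wedge^pT_F$, and $r=m$ by Lemma \ref{fullrank}. The determinant of $\Theta$ now gives an effective $\mathbb Q$-divisor $\Delta\sim_{\mathbb Q}c_1(\cT)-c_1(\E)$, and $\Delta|_F$ has the class of a hyperplane section.

The pair $(F,\Delta|_F)$ is log canonical. Indeed, let $a\Delta|_F\in|\OO_F(a)|$. The closure of its orbit under $\operatorname{SO}_{m+2}$ contains the highest weight point $aH_0$, where $H_0$ is a tangent hyperplane section. The pair $(F,H_0)$ is log canonical, and this property is open in $|\OO_F(a)|$.

The pullback of $c_1(\cT)-\Delta$ to $X_B$ is ample, so we again contradict Theorem \ref{notample}. Hence $X=F$.
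\end{proof}

\section{Projective bundles and the proof of Theorem \ref{A}}

\subsection{Projective bundles over curves}

The following result provides suitable curves in the base.

\begin{thm}[{\cite[Corollary 12]{DP}}]\label{curve}
Let $X^\circ$ be an open subset of a projective manifold whose complement has codimension at least two, and let $X^\circ\to Y^\circ$ be a projective space bundle over a smooth variety of positive dimension. If the pullback of $\Omega_{Y^\circ}$ is not nef on a general complete intersection curve of large degree, then there is a standard map $\PP^1\to Y^\circ$.
\end{thm}

\begin{thm}\label{projective}
In Setup \ref{setup}, if $m=d+1$, then $X\simeq\PP^n$.
\end{thm}

\begin{proof}
The morphism $\pi$ is a $\PP^m$-bundle. Suppose that $\dim Y^\circ>0$. By Theorem \ref{curve}, there is a nonconstant map $B\to Y^\circ$ from a smooth projective curve, passing through a general point, such that $N=T_{Y^\circ}|_B$ satisfies one of the following conditions.

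\noindent\textup{(i)} The bundle $N^*$ is nef. We then put $b=0$.

\noindent\textup{(ii)} The curve $B\simeq\PP^1$ is standard. We then put $b=2$.

\noindent In both cases $\mu^{\max}(N)\le b$.

Write $X^\circ\times_{Y^\circ}B=\PP_B(G)$, with projection $\pi$, tautological class $\xi$ and relative tangent bundle $T$. This variety is finite over $X$. We keep the names $\E$, $T_X$ and $\Theta$ for the pullbacks. The map $\Theta$ is still injective, and we have an exact sequence
\begin{equation}\label{tangent}
0\longrightarrow T\longrightarrow T_X\longrightarrow\pi^*N\longrightarrow0 .
\end{equation}
After a twist, preceded in case (i) by a finite cover of $B$, the slopes of $G$ are $0=e_0\le e_1\le\dots\le e_m=e$.

Let $\ell$ be the class of a line in a fiber, and let $\sigma$ be the curve class with $F\cdot\sigma=1$ and $\xi\cdot\sigma=0$. The nef cone is spanned by $F$ and $\xi$, and the pseudoeffective cone by $F$ and $\xi-eF$. Hence $a=c_1(\E)\cdot\sigma$ is positive, and $\gamma=\sigma+e\ell$ is movable. In case (ii), $\sigma$ is the class of a rational section, so $a\ge r-1\ge3$. In both cases $a>b$.

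We note that
\begin{equation}\label{almost}
\Theta(\wedge^p\E)\subset(\wedge^{p-1}T)\wedge T_X .
\end{equation}
Otherwise there is a nonzero map $\wedge^p\E|_F\to\wedge^jT_F$ with $j\le p-2<m$. A vector in its image has weight $\ge j+1$ along every line, so it is divisible by every tangent vector of $F$. Since $j<m$, it is zero.

\smallskip
\noindent\emph{Step 1. We have $e\ge b$.}
Suppose that we are in case (ii) with $e\le1$. A general section $\Gamma$ of class $\gamma$ passes through a general point $x$, and $T|_\Gamma\simeq\bigoplus_{i<m}\OO(e-e_i)$. The sequence \eqref{tangent} splits on $\Gamma$. Indeed, $T_\Gamma$ lifts the summand $\OO(2)$ of $N$, and the other summands lift for degree reasons. So $\Gamma$ is standard in $X$, and Lemma \ref{types} gives $r+1\ge(r-1)(1+e)$. Thus $e=0$.

Write the resulting splitting at $x$ as $P\oplus N_x$, where $P=T_xF$ has weight zero along $\Gamma$. Let $w\in N_x$ be tangent to $\Gamma$. Let $E$ be the fiber of $\E$ at $x$, and put $W=\Theta(\wedge^pE)$. Along $\Gamma$, all of $W$ has weight $\ge1$, and a subspace of dimension $\binom{r-1}p$ has weight $\ge p$. By \eqref{almost}, this forces $p=2$ and $W\subset P\otimes N_x$. Moreover, this subspace lies in $P\otimes w$, so $m\ge3$.

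For $0\ne v\in P$, let $E_v\subset E$ be the subspace of weight $\ge1$ along the line with direction $v$. It has codimension at most one. The space $\Theta(\wedge^2E_v)\subset P\otimes N_x$ has weight $\ge2$ along this line, so it lies in $v\otimes N_x$. If $v$ and $v'$ are independent, then $\Theta$ kills $\wedge^2(E_v\cap E_{v'})$. This space is nonzero because $r\ge4$, a contradiction.

\smallskip
\noindent\emph{Step 2. On every fiber, $\E$ restricts to $\OO(1)^{\oplus r-1}\oplus\OO$, and $r\le m$.}
In this step, slopes on $\PP_B(G)$ are taken with respect to $\gamma$. A semistable bundle on $B$ is numerically flat up to a rational twist, so its pullback is semistable. Thus $\pi^*G^*(\xi)$ has slopes $e-e_i$ for $0\le i\le m$. In the Euler sequence, $\OO$ injects into the last Harder--Narasimhan quotient of $\pi^*G^*(\xi)$, which has slope zero. Hence $T$ has slopes $e-e_i$ for $0\le i<m$. By \eqref{tangent} and Step 1, all slopes of $T_X$ are at most $e$, and at most $m$ of them exceed $b$.

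If $c_1(\E)\cdot\ell\ge r$, then $\mu_\gamma(\E)>e$, which is impossible. So $c_1(\E)\cdot\ell=r-1$, and
\[
c_1(\wedge^p\E)\cdot\gamma=\tbinom{r-1}{p-1}\bigl((r-1)e+a\bigr).
\]
If $r>m$, the sum of the $\binom rp$ largest slopes of $\wedge^pT_X$ is at most
\[
\tbinom{r-1}p\,pe+\tbinom{r-1}{p-1}\bigl((p-1)e+b\bigr)=\tbinom{r-1}{p-1}\bigl((r-1)e+b\bigr).
\]
This contradicts $a>b$. Thus $r\le m$.

On each fiber, $\E$ is uniform of type $(1,\dots,1,0)$. A uniform bundle of rank at most $m$ on $\PP^m$ is a sum of line bundles, or a twist of the tangent or cotangent bundle \cite{EHS}. So the restriction is $\OO(1)^{\oplus r-1}\oplus\OO$, or $r=m$ and it is $\Omega_{\PP^m}(2)$. Chern classes distinguish the two, so the same one occurs on all fibers.

In the second case, $\E\simeq T^*(2\xi)\otimes\pi^*L$ for a line bundle $L$ of some degree $c$. Its slopes are $e+c+e_i$ for $0\le i<m$. Since $p<m$, we have
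\[
pe+pc+e_1+\dots+e_p\le\mu^{\max}_\gamma(\wedge^p\E)\le pe .
\]
It remains to show that $pc+e_1+\dots+e_p>0$.

For this, and for Step 3, we introduce test curves. Let $S\to\PP_B(G)$ be a map from a smooth projective curve which is finite over $B$. We divide all degrees and slopes on $S$ by $\deg(S/B)$, and we let $\eta\ge0$ be the degree of $\xi|_S$. In case (ii), we take a section with $\eta=0$. In case (i), we can make $\eta$ arbitrarily small, by the description of the nef cone. By ampleness, there is a constant $\eta_0>0$, independent of $S$, with
\begin{equation}\label{eta}
\mu^{\min}(\wedge^p\E|_S)\ge\eta_0 .
\end{equation}
The bundle $T^*(\xi)|_S$ is the kernel of $G|_S\to\OO_S(\xi)$. Its slopes, in increasing order, are therefore at most $e_1,\dots,e_m$. In the case under consideration, \eqref{eta} gives $pc+p\eta+e_1+\dots+e_p\ge\eta_0$. Taking $\eta$ small yields the required inequality, and Step 2 follows.

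\smallskip
\noindent\emph{Step 3. The split case.}
By Step 2, there is an exact sequence
\[
0\longrightarrow\pi^*A\,(\xi)\longrightarrow\E\longrightarrow\pi^*L\longrightarrow0,
\]
where $A$ and $L$ are bundles of ranks $r-1$ and one on $B$. It induces
\[
0\longrightarrow\pi^*(\wedge^pA)(p\xi)\longrightarrow\wedge^p\E\longrightarrow\pi^*(\wedge^{p-1}A\otimes L)((p-1)\xi)\longrightarrow0 .
\]
For $j<m$, the direct image of $(\wedge^jT)(-j\xi)$ is $\wedge^jG^*$, and that of $(\wedge^jT)(-(j+1)\xi)$ is zero. By \eqref{almost}, $\Theta$ therefore induces an injection $\wedge^pA\subset\wedge^pG^*$. Likewise, the component of $\Theta$ in $\wedge^{p-1}T\otimes\pi^*N$ comes from a map
\[
\wedge^{p-1}A\otimes L\longrightarrow\wedge^{p-1}G^*\otimes N .
\]
Its image $I$ has all slopes at most $b$. Let $\F'$ be the kernel of $\wedge^p\E\to\pi^*I\,((p-1)\xi)$. This subbundle contains $\pi^*(\wedge^pA)(p\xi)$, and $\Theta(\F')\subset\wedge^pT$.

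We claim that $\mu^{\min}(\F'|_S)\ge\eta_0$. In case (i), \eqref{eta} with small $\eta$ forces $I=0$. Consider case (ii) with $p\ge3$. The summands of $\wedge^p\E|_S$ have degree at least two, and those of $I$ have degree at most two. So the surjection onto $I$ splits, and $\F'|_S$ is a direct summand. Consider finally case (ii) with $p=2$. Then $\wedge^2A^*$ is nef, and so is $\wedge^{r-2}A^*$ by Lemma \ref{wedge}. All summands of $A\otimes L\simeq\wedge^{r-2}A^*\otimes\det\E|_S$ thus have degree at least $a\ge3$, and $I=0$. This proves the claim.

Since $G$ is nef, every quotient of the kernel of $G|_S\to\OO_S(\xi)$ has degree at least $-\eta$. Hence $\mu^{\max}(T|_S)\le2\eta$. Choose $S$ with $2p\eta<\eta_0$. Then $\Theta:\F'\to\wedge^pT$ vanishes along $S$. Its derivative in the fiber directions is therefore a well-defined map $\F'|_S\to(T^*\otimes\wedge^pT)|_S$. The contraction of this derivative is a map $\F'|_S\to\wedge^{p-1}T|_S$, which also vanishes for slope reasons.

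Let $z$ be the image of a general point of $S$. Choose coordinates on the fiber through it so that $z=[1:0:\dots:0]$. A nonzero element $\theta$ of the fiber of $\wedge^pA\subset\wedge^pG^*$ is a constant $p$-vector in $\partial_0,\dots,\partial_m$. The corresponding twisted $p$-vector field on $\PP^m$ vanishes at $z$. So $\theta=\partial_0\wedge\theta'$ with $0\ne\theta'\in\wedge^{p-1}\langle\partial_1,\dots,\partial_m\rangle$. In affine coordinates $y_1,\dots,y_m$, this field is $-(\sum y_i\partial_i)\wedge\theta'$. The contraction of its derivative at $z$ is $-(m-p+1)\theta'\ne0$. This contradiction shows that $Y^\circ$ is a point.
\end{proof}

\subsection{Proof of the main theorems}

\begin{proof}[Proof of Theorem \ref{A}]
We may work in Setup \ref{setup}, and we argue by induction on $n$. If $m=d+1$, then $X\simeq\PP^n$ by Theorem \ref{projective}. If $m=d+2$, then $X\simeq Q_n$ and $r=n$ by Theorem \ref{quadric} and Lemma \ref{fullrank}.

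Suppose that $m\ge d+3$. By Theorem \ref{picardone}, $m<n$. By Lemma \ref{defect}, all slopes of $\cT$ are less than one, while those of $T_X/\cT$ are zero. So for $j\le p-1$, all slopes of $\wedge^j\cT\otimes\wedge^{p-j}(T_X/\cT)$ are less than $p-1$. By Lemma \ref{types}(1), all slopes of $\wedge^p\E$ are at least $p-1$. Consequently, $\Theta$ restricts to an inclusion $\wedge^p\E|_F\subset\wedge^pT_F$.

By induction, $F$ is $\PP^m$ or $Q_m$. But $F$ contains a rational curve of anticanonical degree $d+2<m$, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
The condition $\rk\F>3$ means that $\rk\E\ge4$. Apply Theorem \ref{A} with $p=2$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AW} M. Andreatta and J. A. Wi\'sniewski, \emph{On manifolds whose tangent bundle contains an ample subbundle}, Invent. Math. 146 (2001), 209--217.

\bibitem{AD} C. Araujo and S. Druel, \emph{On Fano foliations}, Adv. Math. 238 (2013), 70--118.

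\bibitem{ADK} C. Araujo, S. Druel and S. J. Kov\'acs, \emph{Cohomological characterizations of projective spaces and hyperquadrics}, Invent. Math. 174 (2008), 233--253.

\bibitem{CS} K. Cho and E. Sato, \emph{Smooth projective varieties with the ample vector bundle $\wedge^2T_X$ in any characteristic}, J. Math. Kyoto Univ. 35 (1995), 1--33.

\bibitem{DH} T. Dedieu and A. H\"oring, \emph{Numerical characterisation of quadrics}, Algebr. Geom. 4 (2017), 120--135.

\bibitem{DP} S. Druel and M. Paris, \emph{Characterizations of projective spaces and hyperquadrics}, Asian J. Math. 17 (2013), 583--596. Numbering as in arXiv:1012.5238.

\bibitem{EHS} G. Elencwajg, A. Hirschowitz and M. Schneider, \emph{Les fibr\'es uniformes de rang au plus $n$ sur $\PP_n(\mathbb C)$ sont ceux qu'on croit}, in: Vector bundles and differential equations, Progr. Math. 7, Birkh\"auser, 1980, 37--63.

\bibitem{Gh} S. Ghosh, \emph{Kov\'acs' conjecture on characterization of projective space and hyperquadrics}, arXiv:2601.10055.

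\bibitem{GK} S. Ghosh and S. J. Kov\'acs, \emph{Characterizations of products of projective spaces and quadrics}, arXiv:2611.16529.

\bibitem{GKP} D. Greb, S. Kebekus and T. Peternell, \emph{Movable curves and semistable sheaves}, Int. Math. Res. Not. (2016), 536--570.

\bibitem{HMP} M. Hering, M. Musta\c t\u a and S. Payne, \emph{Positivity properties of toric vector bundles}, Ann. Inst. Fourier 60 (2010), 607--640.

\bibitem{Hw} J.-M. Hwang, \emph{Geometry of minimal rational curves on Fano manifolds}, ICTP Lect. Notes 6 (2001), 335--393.

\bibitem{HM97} J.-M. Hwang and N. Mok, \emph{Uniruled projective manifolds with irreducible reductive $G$-structures}, J. Reine Angew. Math. 490 (1997), 55--64.

\bibitem{HM98} J.-M. Hwang and N. Mok, \emph{Rigidity of irreducible Hermitian symmetric spaces of the compact type under K\"ahler deformation}, Invent. Math. 131 (1998), 393--418.

\bibitem{Ke} S. Kebekus, \emph{Families of singular rational curves}, J. Algebraic Geom. 11 (2002), 245--256.

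\bibitem{Kob} S. Kobayashi, \emph{Differential geometry of complex vector bundles}, Princeton University Press, 1987.

\bibitem{KO} S. Kobayashi and T. Ochiai, \emph{Characterizations of complex projective spaces and hyperquadrics}, J. Math. Kyoto Univ. 13 (1973), 31--47.

\bibitem{Ko} J. Koll\'ar, \emph{Rational curves on algebraic varieties}, Springer, 1996.

\bibitem{LN} F. Laytimi and W. Nahm, \emph{A vanishing theorem}, Nagoya Math. J. 180 (2005), 35--43.

\bibitem{LOY} D. Li, W. Ou and X. Yang, \emph{On projective varieties with strictly nef tangent bundles}, J. Math. Pures Appl. 128 (2019), 140--151.

\bibitem{Liu} Y. Liu, \emph{Positivity of exterior powers of tangent bundles and their subsheaves}, arXiv:2310.19315.

\bibitem{Mi} Y. Miyaoka, \emph{Deformations of a morphism along a foliation and applications}, Proc. Sympos. Pure Math. 46, Part 1 (1987), 245--268.

\bibitem{Mo} S. Mori, \emph{Projective manifolds with ample tangent bundles}, Ann. of Math. 110 (1979), 593--606.

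\bibitem{Ro} K. Ross, \emph{Characterizations of projective spaces and hyperquadrics via positivity properties of the tangent bundle}, arXiv:1012.2043.

\bibitem{UY} K. Uhlenbeck and S.-T. Yau, \emph{On the existence of Hermitian--Yang--Mills connections in stable vector bundles}, Comm. Pure Appl. Math. 39 (1986), S257--S293.

\bibitem{Um} H. Umemura, \emph{On a theorem of Ramanan}, Nagoya Math. J. 69 (1978), 131--138.

\bibitem{Wa} J. Wahl, \emph{A cohomological characterization of $\PP^n$}, Invent. Math. 72 (1983), 315--322.

\bibitem{Wi} J. A. Wi\'sniewski, \emph{Uniform vector bundles on Fano manifolds and an algebraic proof of Hwang--Mok characterization of Grassmannians}, in: Complex geometry (G\"ottingen, 2000), Springer, 2002, 329--340.

\end{thebibliography}
\end{document}
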